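\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{openprob}[theorem]{Open Problem}
\DeclareMathOperator{\sq}{sq}
\newcommand{\F}{\mathbb{F}_{25}}

\title{Homomorphisms of triangle-free signed planar graphs:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ochem, Pinlou and Sen proved that every triangle-free planar graph with positive and negative edges has a sign-preserving homomorphism to $AT(SP_{25})$, a graph on $50$ vertices built from the Paley graph of order $25$. Their argument uses eight reducible configurations, a table of computations in $\F$, and a discharging procedure from another paper.

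We give a self-contained proof of this theorem, with the same target. It uses one character sum, Euler's formula, and three configurations, each reduced by removing a single vertex.
\end{abstract}

\section{Introduction}

Signed graphs, in which each edge is marked $+1$ or $-1$, give a common setting to several coloring problems. Their homomorphisms go back to Guenin~\cite{gue} and were studied systematically by Naserasr, Rollov\'a and Sopena~\cite{nrs}. A basic question is which graphs can serve as a target for a whole class of planar graphs.

We keep the terminology of Ochem, Pinlou and Sen~\cite{ops}. Graphs are finite and simple. A \emph{signified graph} is a pair $(G,\sigma)$ with $\sigma:E(G)\to\{-1,+1\}$. To \emph{resign} a vertex is to reverse the signs of all edges at that vertex. A \emph{signified homomorphism} is a vertex map that sends edges to edges and preserves their signs. A \emph{signed homomorphism} is a map that becomes a signified homomorphism once some vertices of its domain are resigned. For a class $\mathcal F$, we write $\chi_2(\mathcal F)$ (resp.\ $\chi_s(\mathcal F)$) for the least $k$ such that each $(G,\sigma)$ with $G\in\mathcal F$ has a signified (resp.\ signed) homomorphism to a graph with at most $k$ vertices. The planar graphs of girth at least $g$ form the class $\mathcal P_g$.

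The main theorem of~\cite{ops} (see also the journal version~\cite{opsj}) says that $AT(SP_{25})$ is a target for all of $\mathcal P_4$, whatever the signs. It gives $\chi_2(\mathcal P_4)\le 50$ and $\chi_s(\mathcal P_4)\le 25$. Our purpose is to give a short proof of that theorem.

Section~\ref{sec:notation} fixes the notation. Section~\ref{sec:target} defines the target and establishes the one property of it that we need. The theorem is proved in Section~\ref{sec:signified}, where we also compare the proof with earlier work. Its signed form is derived in Section~\ref{sec:signed}, and Section~\ref{sec:conclusion} contains closing remarks.

\section{Notations}\label{sec:notation}

A \emph{frame} is a planar graph whose edges are of two types, \emph{solid} and \emph{dotted}, such that no triangle has three solid edges. Each solid edge $e$ has a sign $\sigma(e)$, and dotted edges have no sign. A neighbor $u$ of $v$ is a \emph{solid neighbor} or a \emph{dotted neighbor} according to the type of $uv$. A path or cycle is \emph{solid} if all its edges are. The degree $d(v)$ counts edges of both types. In a plane frame, neighbors of $v$ are \emph{consecutive} if they follow one another around $v$, in either direction.

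\section{The target graph}\label{sec:target}

\subsection{The graphs $SP_{25}$ and $AT(SP_{25})$}

Let $\sq$ be the quadratic character of $\F$: it equals $+1$ on non-zero squares, $-1$ on non-squares, and $0$ at $0$. It is multiplicative, its values sum to $0$, and $\sq(-1)=1$. The \emph{signified Paley graph} $SP_{25}$ is the complete graph on $\F$ in which $ab$ has sign $\sq(a-b)$.

Its \emph{anti-twinned graph} $T=AT(SP_{25})$ has vertex set $\F\times\{-1,+1\}$. We call $a$ the \emph{label} of $(a,\varepsilon)$. Two vertices $(a,\varepsilon)$ and $(b,\delta)$ are adjacent when $a\ne b$, and their edge has sign $\varepsilon\delta\sq(a-b)$.

\subsection{A coloring property}

Let $c_1,\dots,c_r$ be vertices of $T$ with distinct labels and let $\alpha\in\{-1,+1\}^r$. An \emph{$\alpha$-successor} of $(c_1,\dots,c_r)$ is a vertex joined to each $c_i$ by an edge of sign $\alpha_i$. The case $r=3$ of the next lemma is Property $P_{3,4}$ of~\cite{ops}. We obtain it from the classical character sum for Paley graphs.

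\begin{lemma}\label{lem:succ}
The $\alpha$-successors of $(c_1,\dots,c_r)$ carry at least $4$ distinct labels if $r=3$, and at least $8$ if $r\le2$.
\end{lemma}

\begin{proof}
Write $c_i=(a_i,\varepsilon_i)$ and $u_i(b)=\alpha_i\varepsilon_i\sq(b-a_i)$. Then $(b,\delta)$ is an $\alpha$-successor if and only if $u_i(b)=\delta$ for all $i$. For $i\ne j$, the map $b\mapsto (b-a_i)/(b-a_j)$ is a bijection from $\F\setminus\{a_j\}$ to $\F\setminus\{1\}$, so
\begin{equation}\label{eq:sum}
\sum_{b\in\F}\sq(b-a_i)\sq(b-a_j)=\sum_{s\ne1}\sq(s)=-1 .
\end{equation}

Let $r=3$. By~\eqref{eq:sum}, the function $1+u_1u_2+u_1u_3+u_2u_3$ has sum at least $25-3=22$ over $\F$. It is at most $2$ at each of $a_1,a_2,a_3$. At any other $b$, it equals $4$ if $u_1(b)=u_2(b)=u_3(b)$ and $0$ otherwise. Hence at least $(22-6)/4=4$ elements $b$ are labels of $\alpha$-successors.

If $r\le 2$, we may add conditions so that $r=2$. Choose $c_3$ with a third label. Each of the two values of $\alpha_3$ gives four labels. No label arises twice, because changing $\alpha_3$ negates $u_3$ and leaves $u_1$ unchanged.
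\end{proof}

\section{Results on signified homomorphisms}\label{sec:signified}

Alon and Marshall~\cite{am} deduced $\chi_2(\mathcal P_3)\le80$ from Borodin's acyclic $5$-color theorem~\cite{bor}. Montejano et al.~\cite{mop} showed that $\chi_2(\mathcal P_5)\le20$ and $\chi_2(\mathcal P_6)\le12$. For girth $4$, Ochem, Pinlou and Sen obtained the theorem that we reprove here.

\begin{theorem}[\cite{ops}]\label{thm:main}
If $G$ is a triangle-free planar graph, then every $(G,\sigma)$ has a signified homomorphism to $AT(SP_{25})$. In particular, $\chi_2(\mathcal P_4)\le50$.
\end{theorem}

The proof in~\cite{ops} excludes eight configurations from a minimal counterexample. The last one requires recoloring three vertices with the help of a table of successors. Unavoidability is taken from the discharging proof of Ochem and Pinlou~\cite{op} for oriented colorings. Very recently, Pujol~\cite{puj} obtained the better numerical bound $\chi_2(\mathcal P_3)\le32$. His argument is a short reduction to the theorem of Dvo\v r\'ak, Kawarabayashi and Kr\'al' on packing six $T$-joins~\cite{dkk}, which builds on the Four Color Theorem. His target does not map to $AT(SP_{25})$, as we check in Section~\ref{sec:signed}.

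The proof below uses none of these results, but it borrows several ideas. Dotted edges play the part of the vertices of degree $2$ in~\cite{op,ops}. Replacing a vertex by constraints between its three neighbors is reduction C5 of~\cite{ops}, also used in~\cite{ara}, and Observation~\ref{obs:sat} is related to reduction C7 of~\cite{ops}. What is new is to work in a triangulation, where one averaging step finds the vertex to remove, and to settle the only tight case by inserting a solid edge. The crossing argument that finds room for this edge is in the spirit of the folding lemma of Klostermeyer and Zhang~\cite{kz}.

\medskip

A \emph{coloring} of a frame is a map $f$ from its vertices to $V(T)$ such that
\begin{itemize}
\item the ends of every edge, solid or dotted, receive distinct labels;
\item every solid edge is sent to an edge of the same sign.
\end{itemize}
We prove that \emph{every frame has a coloring}. Theorem~\ref{thm:main} is the case where all edges are solid.

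Suppose that some frame has no coloring. Choose such a frame $H$ with the fewest vertices, then with the most edges, then with the most solid edges, and embed it in the plane. Adding a dotted edge, or making a dotted edge solid, only adds constraints. So $H$ is a maximal planar graph, and making any dotted edge solid would create a solid triangle. In other words:

\begin{observation}\label{obs:sat}
The ends of each dotted edge of $H$ have a common solid neighbor.
\end{observation}

\begin{lemma}\label{lem:red}
No vertex $v$ of $H$ is of one of the following kinds:
\begin{enumerate}[(C1)]
\item $d(v)\le7$ and $v$ has at most two solid neighbors;
\item $d(v)\le6$ and $v$ has exactly three solid neighbors;
\item $d(v)=7$, $v$ has exactly three solid neighbors $x,y,z$, and $v$ has dotted neighbors $p,q$ such that $x,p,q,z$ are consecutive and no solid path of length at most $2$ joins $p$ to $z$.
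\end{enumerate}
\end{lemma}

\begin{proof}
Let $v$ be such a vertex. Form $H'$ from $H-v$ by joining any two non-adjacent solid neighbors of $v$ with a dotted edge. There are at most three solid neighbors, so the new edges can be drawn along the deleted solid edges, and $H'$ is a frame.

In case C3 we make one more change (see Figure~\ref{fig:C3}). By Observation~\ref{obs:sat}, $v$ and $p$ have a common solid neighbor $w$ in $H$, and $w\ne z$ since $pz$ is not a solid edge of $H$. We make $pz$ a solid edge of $H'$, adding it if it is absent, with the sign determined by
\begin{equation}\label{eq:sign}
\sigma(pw)\,\sigma(pz)=-\,\sigma(vw)\,\sigma(vz).
\end{equation}
This creates no solid triangle, since $p$ and $z$ have no common solid neighbor. The chords $xy$, $yz$, $zx$, $pz$ of the face left by $v$ do not cross, so $H'$ is still a frame.

In every case $H'$ has fewer vertices than $H$, so it has a coloring $f$. This is a coloring of $H-v$ in which the solid neighbors of $v$ have distinct labels. Call $c\in V(T)$ a \emph{candidate} if setting $f(v)=c$ sends each solid edge at $v$ to an edge of the same sign. A candidate whose label appears on no dotted neighbor of $v$ would extend $f$ to $H$, a contradiction. Lemma~\ref{lem:succ} provides one, as follows.

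\smallskip\noindent\textbf{Configuration C1.} The candidates carry at least $8$ labels, and $v$ has at most $7$ dotted neighbors.

\smallskip\noindent\textbf{Configuration C2.} The candidates carry at least $4$ labels, and $v$ has at most $3$ dotted neighbors.

\smallskip\noindent\textbf{Configuration C3.} For a common neighbor $c$ of $f(w)$ and $f(z)$ in $T$, the product of the signs of $cf(w)$ and $cf(z)$ depends only on the label of $c$. By~\eqref{eq:sign}, no candidate has the label of $f(p)$. The candidates carry at least $4$ labels, and $v$ has only $3$ dotted neighbors other than $p$.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[vx/.style={circle,draw,fill=white,inner sep=0pt,minimum size=5mm},
  so/.style={very thick}, dt/.style={thick,dotted}]
\foreach \k/\sh in {A/0,B/6}{
  \begin{scope}[xshift=\sh cm]
    \node[vx] (x\k) at (167:1.6) {$x$};
    \node[vx] (p\k) at (116:1.6) {$p$};
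    \node[vx] (q\k) at (64:1.6) {$q$};
    \node[vx] (z\k) at (13:1.6) {$z$};
    \node[vx] (s\k) at (321:1.6) {};
    \node[vx] (y\k) at (270:1.6) {$y$};
    \node[vx] (t\k) at (219:1.6) {};
    \draw[gray] (q\k)--(z\k)--(s\k)--(y\k)--(t\k)--(x\k);
    \draw[so] (x\k)--(p\k);
    \draw[dt] (p\k)--(q\k);
  \end{scope}}
\node[vx] (v) at (0,0) {$v$};
\draw[so] (v)--(xA) (v)--(yA) (v)--(zA);
\draw[dt] (v)--(pA) (v)--(qA) (v)--(sA) (v)--(tA);
\draw[->] (2.5,0)--(3.5,0);
\draw[dt] (xB)--(yB) (yB)--(zB) (zB)--(xB);
\draw[so] (pB)--(zB);
\end{tikzpicture}
\caption{The reduction of C3, drawn with $w=x$. Gray edges may be of either type.}
\label{fig:C3}
\end{figure}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We find one of C1--C3 in $H$. Since $H$ is non-empty and C1 is excluded, $H$ has $n\ge4$ vertices. It is therefore a triangulation, with $3n-6$ edges and $2n-4$ faces.

Call $v$ the \emph{apex} of a face if the two edges of that face at $v$ are of one type and the third edge is of the other type. Let $a(v)$ be the number of faces with apex $v$. A face has at most one apex, so
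\[
\sum_v\bigl(d(v)+a(v)\bigr)\le(6n-12)+(2n-4)<8n .
\]
Fix a vertex $v$ with $d(v)+a(v)\le7$, and let $r$ be its number of solid neighbors. Around $v$, at most $d(v)-r$ solid edges are followed by a dotted edge. Each remaining solid edge is followed by a solid edge, and these two bound a face with apex $v$, because no triangle is solid. Thus $a(v)\ge 2r-d(v)$, which gives $2r\le7$ and so $r\le3$.

As C1 and C2 are excluded, we have $r=3$ and $d(v)=7$, and hence $a(v)=0$. No two solid edges at $v$ are then consecutive, so the three gaps between them contain $2$, $1$ and $1$ dotted edges. Name the solid neighbors $x,y,z$ and two dotted neighbors $p,q$ so that $x,p,q,z$ are consecutive. The edge $pq$ is dotted, since $v$ is not the apex of the face $vpq$. Also, no solid edge joins two of $x,y,z$, since it would form a solid triangle with $v$.

Configuration C3 is excluded for both $(x,p,q,z)$ and $(z,q,p,x)$. So there are solid paths $P$ from $p$ to $z$ and $Q$ from $q$ to $x$, each of length at most $2$. None of $vp$, $vq$, $pq$, $xz$ is a solid edge, so $P$ avoids $v,q,x$ and $Q$ avoids $v,p,z$. The cycle formed by $P$ and $zvp$ separates $q$ from $x$, and $Q$ must meet it. Hence $P$ and $Q$ have a common middle vertex $m$, which is a solid neighbor of each of $x,p,q,z$. Note that $m\ne y$, as $mx$ is solid.

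By Observation~\ref{obs:sat} applied to $vp$, one of $x,y,z$ is a solid neighbor of $p$. It is not $x$ or $z$, since then $pmx$ or $pmz$ would be a solid triangle. It is not $y$, since the cycle $vxmz$ separates $p$ from $y$. This contradiction completes the proof.
\end{proof}

\section{Results on signed homomorphisms}\label{sec:signed}

As in~\cite{ops}, an anti-twinned target gives a signed target of half its order.

\begin{corollary}[\cite{ops}]\label{cor:signed}
If $G$ is a triangle-free planar graph, then every $(G,\sigma)$ has a signed homomorphism to $SP_{25}$. In particular, $\chi_s(\mathcal P_4)\le25$.
\end{corollary}

\begin{proof}
Let $u\mapsto(a_u,\varepsilon_u)$ be given by Theorem~\ref{thm:main}, and resign the vertices $u$ with $\varepsilon_u=-1$. Each edge $uv$ now has sign $\varepsilon_u\varepsilon_v\sigma(uv)=\sq(a_u-a_v)$, so $u\mapsto a_u$ is the required map.
\end{proof}

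Pujol's signed target~\cite{puj} has no signed homomorphism to $SP_{25}$, so neither Theorem~\ref{thm:main} nor Corollary~\ref{cor:signed} follows from his result by composition. Indeed, that target is a complete graph on $16$ vectors of $\{-1,+1\}^6$, in which the sign of an edge is half the inner product of its ends. If $A$ is its matrix of signs, then $6I+2A$ is a Gram matrix, so $A$ has no eigenvalue below $-3$. Resigning does not change the eigenvalues. The matrix of signs $M$ of $SP_{25}$ has trace $0$ and, by~\eqref{eq:sum}, satisfies $M^2=25I-J$, where $J$ is the all-ones matrix. So $-5$ is an eigenvalue of $M$ of multiplicity $12$. Since $12+16>25$, it is an eigenvalue of every principal submatrix of order $16$.

\section{Conclusion}\label{sec:conclusion}

The proof gives slightly more than Theorem~\ref{thm:main}: the labels can be required to color properly any prescribed planar supergraph of $G$. Moreover, the field is used only for the case $r=3$ of Lemma~\ref{lem:succ}. So $SP_{25}$ may be replaced by any complete signified graph $K$ on at least three vertices such that, in the anti-twinned graph $AT(K)$, every triangle has at least four $\alpha$-successors for every $\alpha$.

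\begin{openprob}
Is $AT(K)$ still a target for all signified triangle-free planar graphs if only three $\alpha$-successors are required?
\end{openprob}

\end{document}
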